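# Photon-mediated atomic interactions with tunable range in all three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A near-confocal cavity mediates atomic interactions whose range is tunable in the plane transverse to its axis. Along the axis they remain long ranged, and they come with a mirror image and a nonlocal term. We show theoretically that a change of pump alone removes all three limitations. The pump is a fan of plane waves whose detuning grows quadratically with angle, repeated on four consecutive cavity resonances. The resulting interaction approximates a three-dimensional Yukawa potential with independently tunable transverse and axial ranges, and we bound the error for every density pattern in the sample. We also prove that no cavity driven by a fixed number of plane waves can do this in a large sample, and that single-mode laser painting cannot either. For a wide slab of thickness $\ell$, range $\xi$ and error $\delta$, the least number of pump directions in a paraxial cavity is asymptotically $(\ell/\pi\xi)\sqrt{1/\delta-1}$. The fan attains this value.

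## I. Introduction

Photon exchange in a single-mode cavity couples all atoms to one another, so the ordered phases it produces are described by mean-field theory. Multimode cavities were proposed as a way to make this coupling local [2]. Vaidya *et al.* [1] achieved this in a near-confocal resonator, tuning the transverse range down to $3.4\,\mu$m. Their interaction has three parts: a local Bessel function, its mirror image, and an oscillating nonlocal term.

Later work characterized the nonlocal term and the three-dimensional form of the kernel [3,4]. A second pump was shown to cancel the nonlocal term [4], which led to an optical lattice with phonons [5]. The transverse range has since reached $1.7\,\mu$m [6], and other degenerate geometries have been realized [7]. Alternative proposals modulate the pump phase [8], or shape the interaction with speckle [9] or a scanned beam [10]. The last of these, laser painting, controls the range, shape and sign in one- and two-dimensional gases. Programmable couplings also exist for pinned spins that are resolved in frequency [11].

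To our knowledge, none of these schemes gives mobile atoms an interaction that is short ranged in all three directions. Light in an empty region propagates, so it always carries the coupling far in some direction. In a multimode cavity that direction is the cavity axis. In laser painting it is the pump axis.

This work turns that obstruction into a theorem and gives a scheme that overcomes it with the fewest possible pump directions. The cavity is that of Ref. [1].

Several ingredients have precedents. Interactions have been shaped through the spectrum or coherence of the illumination [9,10,12]. Crossed illumination and detection give three-dimensional resolution in microscopy [13]. Beams that tie frequency to angle are known as space-time light sheets [14]. Our use of four resonances extends the two-pump scheme of Refs. [4,5], and our lower bound uses the nonradiating sources of Devaney and Wolf [15].

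Section II defines the target interaction, and Sec. III describes the pump. Section IV states the main results, and Sec. V evaluates them for realistic parameters. The derivations are in Sec. VI.

## II. Photon-mediated interactions in a bulk sample

Let $z$ be the cavity axis and write $\mathbf r=(\mathbf x,z)$ with $\mathbf x=(x,y)$. The atoms occupy a box $\Lambda$ at the cavity center, with $|x|,|y|\le\ell_\perp/2$ and $|z|\le\ell/2$. They are pumped along $x$ with wave number $k$. We set $\hbar=1$.

Eliminating the light gives an atomic density $\rho$ the energy

$$
E=-V_0\iint\rho(\mathbf r)\,\mathcal D(\mathbf r,\mathbf r')\,\rho(\mathbf r')\,d\mathbf r\,d\mathbf r'.
$$

Scattering between the pump and the cavity transfers a momentum near $(\pm k,0,\pm k)$. The range is therefore a property of the slowly varying envelopes $K_{\sigma\sigma'}$ in

$$
\mathcal D(\mathbf r,\mathbf r')=\sum_{\sigma,\sigma'=\pm}e^{ik[\sigma(x-x')+\sigma'(z-z')]}K_{\sigma\sigma'}(\mathbf r,\mathbf r').
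\tag{1}
$$

We want each envelope to equal $Y(\mathbf r-\mathbf r')$, where

$$
Y(\mathbf r)=\frac{e^{-d}}{4\pi\xi^2\zeta\,d},\qquad
d=\sqrt{\frac{\mathbf x^2}{\xi^2}+\frac{z^2}{\zeta^2}}.
\tag{2}
$$

Here $\xi$ is the transverse range and $\zeta$ is the axial range. The Fourier transform, with transverse momentum $\mathbf q$ and axial momentum $t$, is

$$
\hat Y(\mathbf q,t)=\frac1{1+\xi^2q^2+\zeta^2t^2}.
$$

The corresponding full kernel is $\mathcal Y=4\cos k(x-x')\cos k(z-z')\,Y(\mathbf r-\mathbf r')$.

We measure errors in the operator norm on $L^2(\Lambda)$. Note that $\|Y\|\le1$, so an error near one is complete failure. If $\|K-Y\|\le\delta$, the energy of every normalized density-wave envelope is correct to within $\delta$. Two normalized envelopes whose supports are a scaled distance $d$ apart then couple by at most $(1+d)e^{-d}+\delta$, since $(1+d)e^{-d}$ is the weight of $Y$ beyond $d$.

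## III. Pump configuration

The cavity has length $L$ and near-degenerate resonances spaced by $\pi c/2L$. Within each resonance, modes of transverse order $n$ are shifted upward by $\epsilon n$. The fundamental mode is proportional to $e^{-\mathbf x^2/2b^2}$, so $b=w_0/\sqrt2$, where $w_0$ is the $1/e$ field radius.

Choose a length $\ell_p\ge\ell$ and a detuning scale $\Delta_0>0$. The pump consists of $J$ plane waves polarized along $y$, labeled $j=0,\dots,J-1$, with

$$
\mathbf k_j=\Big(\sqrt{k^2-u_j^2},\,0,\,u_j\Big),\qquad
u_j=(-1)^j\Big(j+\frac12\Big)\frac{\pi}{\ell_p},\qquad
\Delta_j=\epsilon+\Delta_0(1+\zeta^2u_j^2).
\tag{3}
$$

Each beam carries four tones of equal Rabi frequency $\Omega$. They lie $\Delta_j$ below the $n=0$ positions of four consecutive resonances. Their relative phases do not affect the time-averaged interaction. We define

$$
u_*=\frac{\pi J}{\ell_p},\qquad
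\xi^2=\frac{\epsilon b^2}{2\Delta_0},\qquad
w=\frac{b^2}{\xi}.
\tag{4}
$$

The lengths $\xi$ and $w$ are the transverse range and the envelope size of Ref. [1].

The mechanism is as follows. A density wave whose axial wave number is offset by $u_j$ is Bragg matched to beam $j$. If its transverse wave number is offset by $\mathbf q$, it scatters into modes detuned by about $\Delta_0(1+\xi^2q^2+\zeta^2u_j^2)$. The cavity thus supplies two dimensions of the dispersion of a massive particle, and the pump supplies the third.

We derive the kernel under four assumptions:

1. The modes are ideal paraxial modes, and each tone couples only to its nearest resonance.
2. The atoms are slow, and both the cavity loss rate $\kappa$ and the dispersive shift are small compared with $\Delta_0$.
3. The smallest beat frequency between tones, $\nu=2\Delta_0(\pi\zeta/\ell_p)^2$, is large compared with the atomic motional frequencies.
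4. All tones have the same $k$ in their spatial profiles. This neglects phases of order $(\ell+\ell_\perp)/L$.

The first two are also used in Ref. [1]. Theorem 1 below is an exact statement about the resulting kernel.

## IV. Three-dimensional local interactions

Our first result is that the fan produces the target interaction.

**Theorem 1.** *For the pump of Eq. (3), the mirror and nonlocal terms cancel, and the kernel has the form of Eq. (1). Let $u_*\le k/4$, $a=\min(\xi,\zeta)$ and $\eta=(\ell u_*/\pi)^{3/2}/(ka)^2$. Then each of the four envelopes obeys*

$$
\|K_{\sigma\sigma'}-Y\|\le\delta_0+(1+\delta_0)\,\frac{\big(\ell_\perp/\sqrt2+\xi+\ell/2k\xi\big)^2}{w^2},
\tag{5}
$$

*where*

$$
\delta_0=\frac1{1+\zeta^2u_*^2}
+\frac{e^{\ell/\zeta}}{2(e^{\ell_p/\zeta}-1)}
+\frac{0.13}{k}\Big(\frac{\xi}{\zeta^2}+\frac{\zeta}{\xi^2}\Big)
+0.55\,\eta+0.05\,(au_*\eta)^2.
\tag{6}
$$

The first term of Eq. (6) comes from the finite width of the fan, and the second from its discreteness. The rest are diffraction corrections. The last term of Eq. (5) comes from the transverse confinement of the modes, which is also present in Ref. [1]. The full error $\|\mathcal D-\mathcal Y\|$ is at most four times the right side of Eq. (5).

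The range $\xi$ is set by $\epsilon/\Delta_0$, and $\zeta$ is set by the pump frequencies. They can therefore be tuned separately.

Our second result is that many beams are necessary. Here $\mathcal D$ is the interaction carried by light that the cavity returns to the sample, in linear response and with any normalization.

**Theorem 2.**

*(a) Consider any linear cavity, with any mirror shapes, losses and detunings, that has no dielectric structure inside $\Lambda$. If the pump consists of $J$ monochromatic plane waves in any directions, then*

$$
\|\mathcal D-\mathcal Y\|\ge\Big[1+\pi^2(4J+1)^2\Big(\frac{\zeta^2}{\ell^2}+\frac{2\xi^2}{\ell_\perp^2}\Big)\Big]^{-1}.
\tag{7}
$$

*(b) Consider a single cavity mode equal to $\cos kz$ across the sample. Equation (7) then holds with $J=1$, for any number of pump fields of wave number $k$ and of any shape.*

*(c) Consider any paraxial cavity pumped by plane waves of wave number $k$ from $J$ directions. Each envelope obeys*

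$$
\|K-Y\|\ge\Big[1+\frac{\pi^2\zeta^2(J+1)^2}{\ell^2}+\frac{2\pi^2\xi^2(2J+1)^2}{\ell_\perp^2}\Big]^{-1}.
\tag{8}
$$

For fixed $J$, these bounds tend to one as the sample grows. Part (a) covers the plane-wave pumping of Refs. [1,3–7], however good the mode degeneracy. Part (b) covers laser painting [10] applied to a bulk gas. In each case there is a smooth density wave that the light does not couple to at all.

The two theorems match, including the constant.

**Corollary.** *Let $\zeta=\xi$ and fix $0<\delta<1$. In the limit $\xi\ll\ell\ll\ell_\perp\ll w$ with $(\ell/\xi)^{3/2}\ll(k\xi)^2$, the least number of plane-wave pump directions that gives $\|K-Y\|\le\delta$ in a paraxial cavity is*

$$
J=[1+o(1)]\,\frac{\ell}{\pi\xi}\sqrt{\frac1\delta-1}.
\tag{9}
$$

*Proof.* Equation (8) gives the lower bound, because its last term is negligible relative to the second when $\ell\ll\ell_\perp$. For the upper bound, take $\ell_p=\ell+\sqrt{\ell\xi}$. Then $\ell_p/\ell\to1$, and every term in Eqs. (5) and (6) vanishes except $1/(1+\xi^2u_*^2)$. ∎

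For a cube, the same argument shows that the fan is asymptotically within a factor of three of optimal.

## V. Interaction range and pump intensity

Consider the cavity of Ref. [1], with $L=1$ cm, $w_0=35\,\mu$m, $g_0=2\pi\times1.47$ MHz and $\lambda=780$ nm. Choose

$$
\xi=\zeta=4\,\mu\text{m},\qquad \ell=\ell_\perp=40\,\mu\text{m},\qquad \ell_p=54\,\mu\text{m},\qquad J=20.
$$

The fan then spans about $\pm8^\circ$, and $w=153\,\mu$m.

In Eq. (6), the fan width contributes $0.044$, its discreteness $0.015$, and diffraction $0.042$. Mode confinement adds $0.051$. The worst-case envelope error is therefore below $0.16$. By Eq. (8), no single beam can do better than $0.31$ even in this small box.

With $\Delta_0=2\pi\times30$ MHz, one needs $\epsilon=2\pi\times1.6$ MHz. The largest detuning is $2\pi\times0.65$ GHz, well below the resonance spacing of $2\pi\times7.5$ GHz. The smallest beat is $\nu=2\pi\times3.2$ MHz, far above the recoil frequency $\mathcal E_r=2\pi\times3.8$ kHz.

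Axial locality has a cost in pump power. Let $I=4J\Omega^2$ be the total intensity, $\Delta_a$ the atomic detuning, and $g^2=\pi b^2g_0^2$. Section VI B gives

$$
I=\frac{16\Delta_a^2\Delta_0V_0}{\pi g^2}\,u_*.
\tag{10}
$$

This is independent of the sample size. It is, however, $\ell u_*/\pi$ times the intensity that one beam needs to couple equally strongly to a uniform density wave. That factor is about 15 in the example.

Most of this cost is unavoidable. Consider any pump profiles, repeated on the four resonances, that keep every mode detuned by at least $\Delta_0$. Section VI E shows that in a large box, error $\delta$ requires

$$
I\ge\frac{16\Delta_a^2\Delta_0V_0}{\pi g^2\zeta}\,\big(\arctan y_0-\delta y_0\big),\qquad y_0=\sqrt{1/\delta-1}.
\tag{11}
$$

In the limit of the Corollary, the fan has $u_*=y_0/\zeta$. At $\delta=0.1$ it is within a factor of $3.2$ of this bound.

As an estimate, an ideal condensate of density $\rho_0$ self-organizes near $V_0=\mathcal E_r/2\rho_0$. For rubidium, with linewidth $\Gamma=2\pi\times6$ MHz and $\rho_0=10^{14}\,\text{cm}^{-3}$, the example gives a spontaneous scattering rate $\Gamma I/\Delta_a^2\approx30\,\text{s}^{-1}$. At this density, assumption 2 requires an atomic detuning in the terahertz range.

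## VI. Theoretical model

### A. Hamiltonian and elimination of the light

Let $\Xi_\mu(\mathbf x)$ be the real, orthonormal Hermite-Gauss functions at the waist. Their orders $n_\mu$ are the eigenvalues of

$$
\hat n=\tfrac12\big(b^2\hat{\mathbf p}^2+\hat{\mathbf x}^2/b^2\big)-1.
$$

Paraxial propagation is the unitary operator $W(z)=e^{-iz\hat{\mathbf p}^2/2k}$, which includes the Gouy phase and the wavefront curvature. The standing-wave modes of a symmetric cavity are [16]

$$
\Phi_{\mu Q}=\operatorname{Re}\big[i^QA_\mu\big],\qquad A_\mu(\mathbf r)=e^{ikz}\,[W(z)\Xi_\mu](\mathbf x).
$$

Here $Q$ is the longitudinal index, counted so that even $Q$ gives modes even in $z$. Near confocality, the mode $(\mu,Q)$ belongs to the resonance labeled $S=2Q+n_\mu$.

The light and its coupling to the atoms are described by

$$
H=\sum_{\mu Q}\omega_{\mu Q}\hat a^\dagger_{\mu Q}\hat a_{\mu Q}+\frac1{\Delta_a}\int\rho\,\hat\phi^\dagger\hat\phi\,d\mathbf r,
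$$

$$
\hat\phi=\Omega\sum_{j,S}e^{i\mathbf k_j\cdot\mathbf r-i\omega_{jS}t}+g\sum_{\mu Q}\hat a_{\mu Q}\Phi_{\mu Q}.
$$

The pump-cavity cross term drives each mode linearly. Tone $(j,S)$ drives a mode of resonance $S$ with amplitude $\lambda_{j\mu Q}=(g\Omega/\Delta_a)\int\rho\,\Phi_{\mu Q}e^{i\mathbf k_j\cdot\mathbf r}d\mathbf r$. The mode responds at the frequency of that tone, with amplitude $-\lambda_{j\mu Q}/(\Delta_j+\epsilon n_\mu)$.

All tones have distinct frequencies, so products of different tones average to zero. The pump's own light shift averages to a constant. The remaining force derives from

$$
E=-\frac{g^2\Omega^2}{\Delta_a^2}\iint\rho(\mathbf r)\rho(\mathbf r')\sum_{j}\cos[\mathbf k_j\cdot(\mathbf r-\mathbf r')]\sum_{\mu Q}\frac{\Phi_{\mu Q}(\mathbf r)\Phi_{\mu Q}(\mathbf r')}{\Delta_j+\epsilon n_\mu}\,d\mathbf r\,d\mathbf r'.
\tag{12}
$$

The last sum runs over the modes of the four pumped resonances.

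### B. Cancellation of the mirror and nonlocal terms

Among four consecutive values of $S$, exactly two have the parity of $n_\mu$. They correspond to consecutive values of $Q$. Every transverse mode therefore appears once as $\pm\operatorname{Re}A_\mu$ and once as $\pm\operatorname{Im}A_\mu$, with the same detuning. Hence

$$
\sum_Q\Phi_{\mu Q}(\mathbf r)\Phi_{\mu Q}(\mathbf r')=\operatorname{Re}\big[A_\mu(\mathbf r)A_\mu^*(\mathbf r')\big].
$$

In Ref. [1], the mirror and nonlocal terms arise from the weights $(-1)^{n_\mu}$ and $\cos(n_\mu\pi/2)$ in the mode sum. No such weights remain here.

By Eqs. (3) and (4), $\Delta_0(\Delta_j+\epsilon\hat n)^{-1}$ equals

$$
\mathcal R_j=\big(1+\zeta^2u_j^2+\xi^2\hat{\mathbf p}^2+\hat{\mathbf x}^2/w^2\big)^{-1}.
$$

Write $\beta_j=k-\sqrt{k^2-u_j^2}$. Expanding the cosine and the real part in exponentials gives Eq. (1), with $V_0=g^2\Omega^2\ell_p/4\Delta_a^2\Delta_0$. This is equivalent to Eq. (10).

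Each envelope $K=K_{\sigma\sigma'}$ is Hermitian, with quadratic form

$$
\langle f,Kf\rangle=\frac1{\ell_p}\sum_{j<J}\langle\psi_j,\mathcal R_j\psi_j\rangle,\qquad
\psi_j[f]=\int dz\,W(\sigma'z)^\dagger e^{-i\sigma(u_jz-\beta_j\hat x)}f(\cdot,z).
\tag{13}
$$

### C. Convergence to the Yukawa interaction

We now prove the bound in Theorem 1. Since $K-Y$ is Hermitian, it suffices to bound its quadratic form. Let $K^0$ and $\mathcal R_j^0$ be the operators with $w=\infty$. Steps 1–3 show that $\|K^0-Y\|\le\delta_0$, and step 4 restores $w$.

Let $\tilde f(\mathbf q,z)$ be the transverse Fourier transform of $f$, and set $F(t)=\int dz\,e^{-itz}\tilde f(\mathbf q,z)$. With $\mathbf p_j=\mathbf q+\sigma\beta_j\mathbf e_x$, Eq. (13) becomes

$$
\langle f,K^0f\rangle=\int\!\frac{d^2q}{(2\pi)^2}\,\frac1{\ell_p}\sum_{j<J}c_j\,\big|F(\sigma u_j-\sigma'p_j^2/2k)\big|^2,\qquad c_j=\hat Y(\mathbf p_j,u_j).
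$$

All estimates below are uniform in $\mathbf q$. We therefore fix $\mathbf q$ and normalize $\int|\tilde f|^2dz=1$.

Extend the definition of $u_j$ to all $j\ge0$. These numbers form the lattice $(2\pi/\ell_p)(\mathbb Z+\frac14)$, with $|u_j|<u_*$ exactly when $j<J$. The points $t_j=\sigma u_j-\sigma'q^2/2k$ also form a lattice of spacing $2\pi/\ell_p$. Since $\ell\le\ell_p$, Parseval's identity gives

$$
\frac1{\ell_p}\sum_{j\ge0}|F(t_j)|^2=1.
\tag{14}
$$

**Step 1: move the sampling points to $t_j$.** For $|u_j|\le k/4$ we have $\beta_j\le0.51u_j^2/k\le0.13|u_j|$. Put $v_j=(p_j^2+u_j^2)^{1/2}$. Each point moves by

$$
\tau_j=\frac{|p_j^2-q^2|}{2k}\le\frac{\beta_j(2p_j+\beta_j)}{2k}\le\frac{0.52\,u_j^2v_j}{k^2}.
$$

Because $c_j\le1/(av_j)^2$ and $v_j\ge|u_j|$,

$$
c_j\tau_j\le\frac{0.52\,|u_j|}{(ka)^2},\qquad c_j\tau_j^2\le\frac{0.52^2u_j^4}{k^4a^2}.
$$

The Cauchy-Schwarz inequality gives $|F'|\le(\ell^3/12)^{1/2}$. The midpoint rule for convex functions gives

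$$
\frac1{\ell_p}\sum_{j<J}u_j^2\le\frac{u_*^3}{3\pi},\qquad \frac1{\ell_p}\sum_{j<J}u_j^4\le\frac{u_*^5}{5\pi}.
$$

Expanding the square and using Eq. (14), we find that the sum changes by at most

$$
2\Big(\frac{\ell^3}{12\ell_p}\sum_{j<J}c_j^2\tau_j^2\Big)^{1/2}+\frac{\ell^3}{12\ell_p}\sum_{j<J}c_j\tau_j^2\le0.55\,\eta+0.05\,(au_*\eta)^2.
$$

**Step 2: correct the weights.** We replace the weight $c_j$, taken as zero for $j\ge J$, by $\hat Y(\mathbf q,t_j)$. By Eq. (14), the error is at most the largest change in any weight. We use

$$
\sup_p\Big|\partial_p\frac1{A+\xi^2p^2}\Big|=\frac{3\sqrt3\,\xi}{8A^{3/2}},\qquad
\sup_y\frac{y^2}{(1+y^2)^{3/2}}=\frac2{3\sqrt3}.
$$

There are three contributions:

- For $j<J$, changing $\mathbf p_j$ to $\mathbf q$ is a shift by $\beta_j$ with $A=1+\zeta^2u_j^2$. It costs at most $0.51\,\xi/4k\zeta^2$.
- For $j\ge J$, adding the missing weight $\hat Y(\mathbf q,u_j)$ costs at most $1/(1+\zeta^2u_*^2)$.
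- For all $j$, changing $\sigma u_j$ to $t_j$ is a shift by $q^2/2k$ with $A=1+\xi^2q^2$. It costs at most $\zeta/8k\xi^2$.

Together these give the first and third terms of Eq. (6).

**Step 3: replace the sum by an integral.** We are left with the form $\ell_p^{-1}\sum_{j\ge0}\hat Y(\mathbf q,t_j)|F(t_j)|^2$. By Poisson summation, its kernel is

$$
\sum_{m\in\mathbb Z}e^{-imt_0\ell_p}\,\frac{e^{-\gamma|z-z'+m\ell_p|}}{2\gamma\zeta^2},\qquad
\gamma=\frac{\sqrt{1+\xi^2q^2}}{\zeta}\ge\frac1\zeta.
$$

The term $m=0$ is exactly the kernel of $Y$ at transverse momentum $\mathbf q$. For $m\ne0$, the sign of $z-z'+m\ell_p$ is fixed throughout the sample. That term therefore has rank one, and its norm is

$$
\frac{e^{-\gamma|m|\ell_p}\sinh\gamma\ell}{2\gamma^2\zeta^2}\le\frac14e^{-(|m|\ell_p-\ell)/\zeta}.
$$

Summing over $m\ne0$ gives the second term of Eq. (6). Thus $\|K^0-Y\|\le\delta_0$ and $\|K^0\|\le1+\delta_0$.

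**Step 4: restore the confinement.** For operators $A>0$ and $B\ge0$,

$$
0\le A^{-1}-(A+B)^{-1}\le A^{-1}BA^{-1}.
$$

The upper bound follows from the variational formula $\langle\psi,(A+B)^{-1}\psi\rangle=\sup_\chi[2\operatorname{Re}\langle\psi,\chi\rangle-\langle\chi,(A+B)\chi\rangle]$ with the trial vector $\chi=A^{-1}\psi$. Hence

$$
0\le\langle f,(K^0-K)f\rangle\le\frac1{w^2\ell_p}\sum_{j<J}\big\|\hat{\mathbf x}\mathcal R_j^0\psi_j\big\|^2.
$$

Commuting $\hat{\mathbf x}=i\nabla_{\mathbf p}$ to the right gives

$$
\hat{\mathbf x}\mathcal R_j^0\psi_j[f]=\mathcal R_j^0\psi_j[\mathbf xf]-\frac{\sigma'\hat{\mathbf p}}k\mathcal R_j^0\psi_j[zf]-2i\xi^2\hat{\mathbf p}(\mathcal R_j^0)^2\psi_j[f].
$$

The three terms are controlled, in order, by

$$
(\mathcal R_j^0)^2\le\mathcal R_j^0,\qquad
\xi^2\hat{\mathbf p}^2(\mathcal R_j^0)^2\le\mathcal R_j^0,\qquad
4\xi^2\hat{\mathbf p}^2(\mathcal R_j^0)^4\le\mathcal R_j^0.
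$$

In the norm $(\ell_p^{-1}\sum_j\|\cdot\|^2)^{1/2}$, they are at most $\|K^0\|^{1/2}\|f\|$ times $\ell_\perp/\sqrt2$, $\ell/2k\xi$ and $\xi$, respectively. The triangle inequality gives the last term of Eq. (5). ∎

### D. Density waves that the light cannot see

We next prove Theorem 2. In each case, any potential that the light can produce in $\Lambda$ has the form

$$
\sum_{j=1}^Pe^{i\mathbf v_j\cdot\mathbf r}h_j(\mathbf r),\qquad T_jh_j=0,
\tag{15}
$$

where the $\mathbf v_j$ and the wave operators $T_j$ do not depend on the source.

- In case (a), the potential is the interference of each pump wave with the returned field at its frequency, plus the complex conjugate. The returned field has no sources in $\Lambda$, so each of its components obeys a Helmholtz equation. Thus $P=2J$ and $T_j=\nabla^2+k_j^2$.
- In case (b), the potential is $\cos kz$ times a superposition of pump fields and their conjugates. Thus $P=2$ and $T_j=\nabla^2+k^2$.
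- In case (c), the envelope of the potential is a sum over pump directions of a plane wave times a paraxial field. Thus $P=J$ and $T_j=\pm i\partial_z+\nabla_\perp^2/2k$.

Define $L_j=e^{i\mathbf v_j\cdot\mathbf r}T_je^{-i\mathbf v_j\cdot\mathbf r}$. These operators have constant coefficients, commute with each other, and are formally self-adjoint. The operator $L_j$ annihilates the $j$th term of Eq. (15).

Take the window function

$$
\varphi=\cos^{N_\perp}\!\Big(\frac{\pi x}{\ell_\perp}\Big)\cos^{N_\perp}\!\Big(\frac{\pi y}{\ell_\perp}\Big)\cos^{N_z}\!\Big(\frac{\pi z}{\ell}\Big)
$$

inside $\Lambda$, and zero outside. In cases (a) and (b), set $N_\perp=N_z=2P+1$ and $\mathbf G=(k,0,k)$. In case (c), set $N_\perp=2P+1$, $N_z=P+1$ and $\mathbf G=0$. Each exponent exceeds the order of $L_1\cdots L_P$ in the corresponding variable. Define $f$ by

$$
e^{i\mathbf G\cdot\mathbf r}f=L_1\cdots L_P\big[e^{i\mathbf G\cdot\mathbf r}\varphi\big].
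$$

This function has three properties.

First, $f\ne0$. Its Fourier transform is a nonzero polynomial times the nonzero entire function $\hat\varphi$.

Second, $e^{i\mathbf G\cdot\mathbf r}f$ is orthogonal to every potential of the form (15). For the $j$th term, integrate $L_j$ by parts. The boundary terms vanish by the choice of exponents.

Third, $f$ is smooth on the scale of the box. It vanishes on the boundary, and its $z$ dependence is a combination of $e^{i\pi mz/\ell}$ with $m=-N_z,-N_z+2,\dots,N_z$. These exponentials are orthogonal on the interval, so $\|\partial_zf\|\le(\pi N_z/\ell)\|f\|$. The same reasoning applies to $x$ and $y$.

Normalize $\|f\|=1$. Jensen's inequality for the convex function $1/(1+s)$ gives

$$
\langle f,Yf\rangle\ge\frac1{1+\xi^2\|\nabla_\perp f\|^2+\zeta^2\|\partial_zf\|^2}
\ge\Big[1+\frac{2\pi^2\xi^2N_\perp^2}{\ell_\perp^2}+\frac{\pi^2\zeta^2N_z^2}{\ell^2}\Big]^{-1}.
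\tag{16}
$$

In case (c), $\langle f,Kf\rangle=0$, and Eq. (8) follows.

In cases (a) and (b), the form of $\mathcal D$ vanishes on $e^{i\mathbf G\cdot\mathbf r}f$. The form of $\mathcal Y$ on the same function is a sum of four nonnegative terms, one of which is $\langle f,Yf\rangle$. This gives Eq. (7). ∎

### E. Lower bound on the intensity

For general pump envelopes $\Omega_j(\mathbf r)$, the derivation of Eq. (13) gives

$$
V_0K_{++}=\frac{g^2}{4\Delta_a^2\Delta_0}\sum_jB_j^\dagger\mathcal R_jB_j,\qquad
B_jf=\int dz\,W(z)^\dagger\,\Omega_j^*f(\cdot,z).
$$

The condition on the detunings means $0\le\mathcal R_j\le1$. The intensity is now $I=4\max_{\mathbf r}\sum_j|\Omega_j|^2$.

Let $f_m=\chi(\mathbf x)h_m(z)$, where $\chi$ is the lowest transverse Dirichlet mode of the box and the $h_m$ are all the axial ones, each normalized. The $h_m$ are complete and $W$ is unitary, so $\sum_m\|B_jf_m\|^2=\int dz\,\|\Omega_j^*\chi\|^2$. Therefore

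$$
V_0\sum_m\langle f_m,K_{++}f_m\rangle\le\frac{g^2I\ell}{16\Delta_a^2\Delta_0}.
$$

Each term on the left is nonnegative. If $\|K_{++}-Y\|\le\delta$, the argument of Eq. (16) also gives

$$
\langle f_m,K_{++}f_m\rangle\ge\Big[1+\frac{2\pi^2\xi^2}{\ell_\perp^2}+\frac{\pi^2\zeta^2m^2}{\ell^2}\Big]^{-1}-\delta.
$$

For a large box, the positive values of the right side sum asymptotically to

$$
\frac{\ell}{\pi\zeta}\int_0^{y_0}\Big(\frac1{1+y^2}-\delta\Big)dy=\frac{\ell}{\pi\zeta}\big(\arctan y_0-\delta y_0\big).
$$

This proves Eq. (11). ∎

## VII. Concluding discussion

A near-confocal cavity can mediate an interaction that is local in three dimensions and has no mirror or nonlocal partner. The beam count needed for this grows linearly with the sample thickness, and the fan of Eq. (3) achieves the optimal coefficient.

These results are theoretical, and they have limits. Theorem 1 assumes ideal mirrors, and it does not lower the record transverse range of Ref. [6]. Its bound is in operator norm rather than pointwise. The optimality in beam count concerns plane waves, and we have not shown that structured pumps in a multimode cavity cannot use fewer beams.

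The threshold method of Ref. [1] offers a direct test. Two small condensates displaced along the cavity axis lower each other's threshold under a single pump beam. Under the fan, this shift should largely disappear once their separation exceeds a few $\zeta$.

Other interaction shapes follow by superposition. Fans at distinct frequencies add, as do their error bounds, so positive combinations of Yukawa potentials are available. This is the route to approximate power laws that was proposed for photonic crystals [17].

Finally, the envelope of the density wave now pays an interaction energy for gradients in every direction. This is the ingredient needed to study vortex lines, axial sound and fluctuation-driven transitions [2,5] in a bulk cavity-induced crystal.
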